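\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\Abs}{\operatorname{Abs}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\GI}{\mathcal{GI}}
\newcommand{\DI}{\mathcal{DI}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\begin{center}
{\large\bf Gorenstein and Ding injectivity via two short exact sequences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
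\end{center}

\bigskip
\centerline{\bf Abstract}
\begin{quote}
Dai and Hu showed that, for a commutative Ding--Chen ring $B$, all Gorenstein injective modules over $B[x,y]/(x,y)^2$ are Ding injective precisely when $\D(B)$ is generated by the injective modules. We give a short proof, based on two short exact sequences and the two-out-of-three property. It does not use commutativity. We also shorten their construction of a coherent ring over which the two classes differ.
\end{quote}

\section{Introduction}

A module is Gorenstein injective if it is a cycle of an exact complex of injective modules on which $\Hom(E,-)$ is exact for all injective $E$ (see \cite{EJ95}). It is Ding injective if $E$ may be allowed to range over all absolutely pure modules (see \cite{MD08,Gil10}). We denote the injective, Ding injective and Gorenstein injective modules over a ring $R$ by $\Inj(R)\subseteq\DI(R)\subseteq\GI(R)$.

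The last two classes agree over Noetherian rings. By work of \v{S}\v{t}ov\'{\i}\v{c}ek and Gillespie, they also agree over Ding--Chen rings (see \cite[Corollary 4.3]{Gil17}). Dai and Hu \cite{DH} recently found a coherent ring over which they differ. Their main theorem relates the question to generation by injective modules in the sense of Rickard \cite{Ric19}. The purpose of this note is to give a simpler proof of it. The statement below is \cite[Theorem 1.1]{DH}, except that $B$ need not be commutative.

\begin{thm}\label{thm:main}
For a Ding--Chen ring $B$ and $R=B[x,y]/(x,y)^2$, with $x$ and $y$ central, these three statements are equivalent:
\begin{enumerate}
\item[(i)] $\DI(R)=\GI(R)$.
\item[(ii)] If $U$ is a complex of injective $B$-modules and $\Hom_B(E,U)$ is exact for all $E\in\Inj(B)$, then $U$ is exact.
\item[(iii)] The localizing subcategory $\Loc(\Inj(B))$ is the whole unbounded derived category $\D(B)$.
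\end{enumerate}
\end{thm}

As in \cite{DH}, we compare a complex $J$ of injective $R$-modules with its subcomplex $S(J)$ of elements killed by $x$ and $y$. Dai and Hu classify the injective $R$-modules, write the differentials of $J$ as triangular matrices, and play two connecting maps against each other. We replace this analysis by the exact sequence
\[
0\longrightarrow L^3\longrightarrow (R\otimes_BL)^2\longrightarrow\Hom_B(R,L)\longrightarrow0,
\]
in which $x$ and $y$ act as zero on $L^3$. The modules $M$ with $\Hom_R(M,J)$ exact have the two-out-of-three property, so this sequence and one other settle total acyclicity and Ding acyclicity at the same time.

There are two further simplifications. The complex needed for (i)$\Rightarrow$(ii) is obtained as a Hom complex, with no matrix identities to check. For (ii)$\Rightarrow$(iii), we observe that $\Loc(\Inj(B))$ has a single generator over every ring. This removes character duality and the theorem that injective modules over a Ding--Chen ring have finite flat dimension. Our outside inputs are the theorem of \v{S}\v{t}ov\'{\i}\v{c}ek and Gillespie, K-injective resolutions and Bousfield localization. All three are also used in \cite{DH}.

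Several ideas come from earlier work. The map onto $\Hom_B(R,B)$ appears in \cite[Lemma 2.1]{DH}, where it serves to prove finite presentation. Our use of its kernel follows Iyengar and Krause \cite[Section 6]{IK06}. They show that, over a non-Gorenstein local ring with square-zero radical, the ring and its dualizing module generate the bounded derived category of finite modules as a thick subcategory. The periodic complex $P$ in Lemma~\ref{lem:realize} is Zhang's \cite[Lemma 2.5]{Zha}. Our Hom complex is dual to his tensor product construction, and is a coordinate-free form of the complex in \cite[Proposition 3.5]{DH}.

We also reprove the two applications, \cite[Corollaries 1.2 and 1.3]{DH}. Fix a field $k$.

\begin{cor}\label{cor:pure}
Some commutative von Neumann regular $k$-algebra $B$ with $\dim_kB=\aleph_\omega$ has a derived category that is not generated, as a localizing subcategory, by its pure injective objects.
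\end{cor}

\begin{cor}\label{cor:example}
For this $B$, the ring $R=B[x,y]/(x,y)^2$ is commutative and coherent, $\dim_kR=\aleph_\omega$, and $\DI(R)=\Inj(R)$. It has a strongly Gorenstein injective module $G\notin\DI(R)$. Each localization $R_{\mathfrak p}$ at a prime is isomorphic to $k[x,y]/(x,y)^2$, and $G_{\mathfrak p}$ has infinite Gorenstein injective dimension over it.
\end{cor}

The ring $B$ is a variant of the one in \cite[Proposition 4.3]{DH}, and we keep the counting argument given there. A single adjunction takes the place of the two auxiliary Ext lemmas and the telescope argument.

Section~\ref{sec:prelim} fixes notation and establishes the two exact sequences. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and the corollaries in Section~\ref{sec:apps}.

\section{Preliminaries}\label{sec:prelim}

We work with left modules over unital rings and with unbounded cochain complexes. Hom complexes are formed with products. An unadorned $\otimes$ is taken over $\Z$.

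\subsection{Gorenstein and Ding injective modules}

Let $A$ be a ring. We write $\Abs(A)$ for the class of \emph{absolutely pure} modules, that is, those $N$ with $\Ext^1_A(F,N)=0$ for all finitely presented $F$. For a complex $J$ of injective $A$-modules, put
\[
\cE(J)=\{M : \Hom_A(M,J)\text{ is exact}\}.
\]
This class is closed under direct summands. It has the \emph{two-out-of-three property} for short exact sequences, because $\Hom_A(-,J)$ is an exact functor. It contains $A$ exactly when $J$ is exact.

An exact complex $J$ of injective modules is \emph{totally acyclic} if $\Inj(A)\subseteq\cE(J)$, and \emph{Ding acyclic} if $\Abs(A)\subseteq\cE(J)$. The cycles of such complexes form $\GI(A)$ and $\DI(A)$, respectively. Cycles of one-periodic totally acyclic complexes are called \emph{strongly Gorenstein injective}.

If $J$ is exact, its terms in degrees $\geq n$ form an injective resolution of $Z^nJ$, so
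\begin{equation}\label{eq:ext}
\Ext^m_A(M,Z^nJ)\cong H^{n+m}\Hom_A(M,J)\qquad(m\geq1).
\end{equation}
Hence $\Ext^1_A(-,G)$ vanishes on $\Abs(A)$ for $G\in\DI(A)$, and an exact complex of injective modules with Ding injective cycles is Ding acyclic. Consequently, $\DI(A)=\GI(A)$ if and only if every totally acyclic complex is Ding acyclic.

A \emph{Ding--Chen ring} $B$ is left and right coherent, and $B$ has finite FP-injective dimension on each side. In particular, there is an exact sequence
\[
0\to B\to L^0\to\dots\to L^d\to0
\]
with all $L^i\in\Abs(B)$. The theorem of \v{S}\v{t}ov\'{\i}\v{c}ek and Gillespie \cite[Corollary 4.3]{Gil17} states that exact complexes of injective $B$-modules are Ding acyclic. Thus, for a complex $U$ of injective modules over a Ding--Chen ring $B$,
\begin{equation}\label{eq:SG}
U\text{ is exact}\iff\Abs(B)\subseteq\cE(U).
\end{equation}
Here ``$\Rightarrow$'' is the quoted theorem. For ``$\Leftarrow$'', two-out-of-three along the sequence above gives $B\in\cE(U)$.

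\subsection{Derived categories}

Let $B$ be any ring. A \emph{localizing} subcategory of $\D(B)$ is a triangulated subcategory closed under coproducts, and $\Loc(\mathcal S)$ is the smallest one containing $\mathcal S$. We use three standard facts.
\begin{enumerate}
\item[(D1)] Every complex has a quasi-isomorphism to a complex $U$ of injective modules which is K-injective, so that $H^n\Hom_B(M,U)=\Hom_{\D(B)}(M,U[n])$ for all $M$ and $n$ (see \cite{Spa88}).
\item[(D2)] For objects $W$ and $X$, there is a triangle $X'\to X\to X''\to X'[1]$ with $X'\in\Loc(W)$ and $\Hom_{\D(B)}(Y,X'')=0$ for all $Y\in\Loc(W)$ (see \cite[Theorem 5.7]{AJS00}).
\item[(D3)] Localizing subcategories are closed under direct summands and directed unions of modules.
\end{enumerate}
To see the last assertion, recall that a directed union of modules $M_\alpha$ has the standard resolution
\[
\cdots\to\bigoplus_{\alpha_0\leq\alpha_1}M_{\alpha_0}\to\bigoplus_{\alpha_0}M_{\alpha_0},
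\]
which is the homotopy colimit of its bounded brutal truncations.

The next lemma filters a power by partitions of its index set, a device familiar from model theory.

\begin{lem}\label{lem:generator}
For every ring $B$, there is a module $W$ with $\Loc(\Inj(B))=\Loc(W)$.
\end{lem}

\begin{proof}
Take an injective cogenerator $C$ and an infinite cardinal $\mu\geq|C|$, and put $W=C^\mu$. This module is injective. Every injective module is a summand of some power $C^I$, so it suffices to show that $C^I\in\Loc(W)$.

Given a partition of $I$ into at most $\mu$ blocks, the functions $I\to C$ that are constant on each block form a submodule isomorphic to a summand of $W$. These submodules form a directed family, since two such partitions have a common refinement with at most $\mu$ blocks. Their union is $C^I$, since a function is constant on its fibres. Now apply (D3).
\end{proof}

\subsection{Square-zero extensions}

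Put $\Lambda=\Z[x,y]/(x,y)^2$ and $\omega=\Hom_\Z(\Lambda,\Z)$. For a ring $B$, let $R=\Lambda\otimes B=B[x,y]/(x,y)^2$. A $B$-module $L$ is regarded as an $R$-module on which $x$ and $y$ act as zero. It also gives the $R$-modules
\[
\Lambda\otimes L\cong R\otimes_BL,\qquad
\omega\otimes L\cong\Hom_\Z(\Lambda,L)\cong\Hom_B(R,L).
\]
For an $R$-module $N$, let $S(N)=\{z\in N:xz=yz=0\}$. Then $\Hom_R(L,N)=\Hom_B(L,S(N))$.

From now on, $\cX$ stands for either $\Inj$ or $\Abs$. For $\cX=\Abs$, part (a) below is the fact that \cite{DH} takes from \cite[Lemma 3.1]{Mao23}.

\begin{lem}\label{lem:sequences}
Let $B$ be any ring.
\begin{enumerate}
\item[(a)] If $N\in\cX(R)$, then $S(N)\in\cX(B)$, and there is an exact sequence of $R$-modules
\begin{equation}\label{eq:first}
0\longrightarrow S(N)\longrightarrow N\longrightarrow S(N)^2\longrightarrow0.
\end{equation}
\item[(b)] If $L\in\cX(B)$, then $\omega\otimes L\in\cX(R)$, and there is an exact sequence of $R$-modules
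\begin{equation}\label{eq:second}
0\longrightarrow L^3\longrightarrow(\Lambda\otimes L)^2\longrightarrow\omega\otimes L\longrightarrow0.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $K\subseteq B^n$ be a submodule, assumed finitely generated if $\cX=\Abs$. In that case $B^n/K$ is finitely presented over $R$, so in both cases $\Ext^1_R(B^n/K,N)=0$. Hence any map $K\to S(N)$ extends to an $R$-linear map $B^n\to N$, whose image necessarily lies in $S(N)$. Thus $S(N)\in\cX(B)$. To get \eqref{eq:first}, apply $\Hom_R(-,N)$ to $0\to B^2\xrightarrow{(x,y)}R\to B\to0$ and use $\Ext^1_R(B,N)=0$.

(b) Since $R$ is finite free over $B$, we have $\Ext^1_R(M,\Hom_B(R,L))\cong\Ext^1_B(M,L)$, and finitely presented $R$-modules are finitely presented over $B$. This gives the first claim.

Let $1^*,x^*,y^*$ be the basis of $\omega$ dual to $1,x,y$, so that $xx^*=yy^*=1^*$ and $xy^*=yx^*=0$. The map $\Lambda^2\to\omega$, $(a,b)\mapsto ax^*+by^*$, is surjective. Its kernel has the $\Z$-basis $(y,0)$, $(0,x)$, $(x,-y)$, and is killed by $x$ and $y$. The resulting sequence $0\to\Z^3\to\Lambda^2\to\omega\to0$ splits over $\Z$. Tensoring it with $L$ gives \eqref{eq:second}.
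\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section $B$ is a Ding--Chen ring and $R=\Lambda\otimes B$. We first read off both acyclicity conditions on $J$ from $S(J)$, which is a complex of injective $B$-modules by Lemma~\ref{lem:sequences}(a). The criterion for Ding acyclicity is due to Dai and Hu \cite[Lemma 3.3]{DH}.

\begin{prop}\label{prop:transfer}
For an exact complex $J$ of injective $R$-modules,
\[
\cX(R)\subseteq\cE(J)\iff\cX(B)\subseteq\cE(S(J)).
\]
Hence $J$ is totally acyclic if and only if $\Inj(B)\subseteq\cE(S(J))$, and Ding acyclic if and only if $S(J)$ is exact.
\end{prop}

\begin{proof}
A $B$-module lies in $\cE(S(J))$ exactly when it lies in $\cE(J)$. So ``$\Leftarrow$'' follows from Lemma~\ref{lem:sequences}(a) and two-out-of-three.

For ``$\Rightarrow$'', let $L\in\cX(B)$. As $R$ is free over $B$, the complex $J$ restricts to an exact complex of injective $B$-modules. By \eqref{eq:SG}, the complex $\Hom_R(\Lambda\otimes L,J)\cong\Hom_B(L,J)$ is exact. Also $\omega\otimes L\in\cX(R)\subseteq\cE(J)$. Two-out-of-three in \eqref{eq:second} now gives $L\in\cE(J)$.

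The last sentence follows from the definitions and \eqref{eq:SG}.
\end{proof}

Next we show that, up to products and shifts, every complex of injective $B$-modules occurs as $S(J)$.

\begin{lem}\label{lem:realize}
For every complex $U$ of injective $B$-modules, there is an exact complex $J\cong J[1]$ of injective $R$-modules with $S(J)\cong\prod_{n\in\Z}U[n]^\N$. In particular, $\cE(S(J))=\cE(U)$.
\end{lem}

\begin{proof}
Let $F=\Z^{(\N)}$. Tensoring $0\to\Z^2\to\Lambda\to\Z\to0$ with $F$ and using $F^2\cong F$, we get an exact sequence of $\Lambda$-modules
\[
0\to F\to\Lambda\otimes F\to F\to0
\]
which splits over $\Z$. Splice copies of it into a one-periodic complex $P$ of free $\Lambda$-modules. Then $P$ is contractible over $\Z$, and $P/(x,y)P$ has $F$ in each degree and zero differential.

Put $J=\Hom_\Z(P,U)$, with $\Lambda$ acting through $P$ and $B$ through $U$. Its terms are products of the injective $R$-modules $\Hom_\Z(\Lambda,U^m)$. It is exact because $P$ is contractible over $\Z$, and $J\cong J[1]$ because $P\cong P[-1]$. Finally,
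\[
S(J)=\Hom_\Z(P/(x,y)P,U)\cong\prod_{n\in\Z}U[n]^\N.
\]
A product of complexes of abelian groups is exact exactly when each factor is, so $\cE(S(J))=\cE(U)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
(ii)$\Rightarrow$(i). Let $J$ be totally acyclic over $R$. By Proposition~\ref{prop:transfer}, $\Inj(B)\subseteq\cE(S(J))$. So $S(J)$ is exact by (ii), and $J$ is Ding acyclic by the same proposition.

(i)$\Rightarrow$(ii). Suppose $\Inj(B)\subseteq\cE(U)$, and take $J$ from Lemma~\ref{lem:realize}. By Proposition~\ref{prop:transfer}, $J$ is totally acyclic. By (i) it is Ding acyclic, so $S(J)$ is exact, and hence so is $U$.

(ii)$\Rightarrow$(iii). Let $X\in\D(B)$. By Lemma~\ref{lem:generator} and (D2), there is a triangle $X'\to X\to U\to X'[1]$ with $X'\in\Loc(\Inj(B))$ and $\Hom_{\D(B)}(E,U[n])=0$ for all injective $E$ and all $n$. Choose $U$ as in (D1). Then $\Inj(B)\subseteq\cE(U)$, so $U$ is exact and $X\cong X'$.

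(iii)$\Rightarrow$(ii). Suppose $\Inj(B)\subseteq\cE(U)$, and choose $U\to U'$ as in (D1). Its cone is an exact complex of injective modules, so \eqref{eq:SG} gives $\Inj(B)\subseteq\cE(U')$. The objects $Y$ with $\Hom_{\D(B)}(Y,U[n])=0$ for all $n$ therefore form a localizing subcategory containing $\Inj(B)$. By (iii) it contains $B$, which means that $U$ is exact.
\end{proof}

\section{Applications of Theorem~\ref{thm:main}}\label{sec:apps}

\subsection{Generation by pure injective objects}

A commutative $k$-algebra generated by idempotents is a directed union of finite products of copies of $k$. It is thus von Neumann regular, with all residue fields equal to $k$. All its modules are flat and absolutely pure, so it is a Ding--Chen ring.

Step 2 of the next proof is the counting argument of \cite[Proposition 4.3]{DH}.

\begin{prop}\label{prop:ring}
There is a commutative $k$-algebra $B$ of dimension $\aleph_\omega$, generated by idempotents, with $\Ext^m_B(E,B)=0$ for all $E\in\Inj(B)$ and $m\geq0$.
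\end{prop}

\begin{proof}
Let $\Omega$ be the set of maps $\xi:\aleph_\omega\to\aleph_\omega$. For ordinals $t,i<\aleph_\omega$, let $e_{t,i}\in k^\Omega$ be the characteristic function of $\{\xi:\xi(t)=i\}$. Let $B$ be the subalgebra generated by all $e_{t,i}$. It has dimension $\aleph_\omega$, since it has that many generators and the $e_{0,i}$ are linearly independent.

\emph{Step 1: a sequence of $B$-algebras.} Let $A_n\subseteq B$ be generated by the $e_{t,i}$ with $t,i<\aleph_n$. Let $D_n$ be the quotient of the polynomial ring $A_n[q_t:t<\aleph_n]$ by the relations
\[
e_{t,i}q_t=e_{t,i}\quad(i\text{ even}),\qquad e_{t,i}q_t=0\quad(i\text{ odd}),
\]
for $t,i<\aleph_n$. Put $T_n=B\otimes_{A_n}D_n$. There are $B$-algebra maps $T_n\to T_{n+1}$ with $q_t\mapsto q_t$. Sending $q_t$ to the characteristic function of $\{\xi:\xi(t)\text{ is even}\}$ gives a $B$-algebra map $T_n\to k^\Omega$, so $B\to T_n$ is injective.

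Both $A_n$ and $D_n$ have dimension at most $\aleph_n$. Hence $D_n$ has a free $A_n$-resolution $F_\bullet$ whose terms have rank at most $\aleph_n$. Since $B$ is flat over $A_n$,
\[
V:=\Ext^n_B(T_n,B)=H^n\Hom_{A_n}(F_\bullet,B).
\]
The values of a cocycle on a basis of $F_n$ can be written using at most $\aleph_n$ of the generators of $B$.

\emph{Step 2: $\Hom_B(T_{n+1},V)=0$.} Let $f:T_{n+1}\to V$ be $B$-linear, let $z\in T_{n+1}$, and put $u=f(z)$. Choose $t$ with $\aleph_n\leq t<\aleph_{n+1}$ such that a cocycle for $u$ uses none of the generators $e_{t,l}$.

Substituting $i$ for the coordinate $\xi(t)$ defines an algebra endomorphism $\pi_i$ of $B$. It sends $e_{t,l}$ to $\delta_{il}$ and fixes the other generators. In particular it fixes $A_n$, so it acts on $V$. This action satisfies $\pi_i(bw)=\pi_i(b)\pi_i(w)$ and $\pi_i(u)=u$.

Put $v=f(q_tz)$. Choose an even $i$ and an odd $j$ below $\aleph_{n+1}$ such that a cocycle for $v$ uses neither $e_{t,i}$ nor $e_{t,j}$. Then $\pi_i(v)=\pi_j(v)$. The relations give $e_{t,i}v=e_{t,i}u$ and $e_{t,j}v=0$. Therefore
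\[
u=\pi_i(e_{t,i}u)=\pi_i(e_{t,i}v)=\pi_i(v)=\pi_j(v)=\pi_j(e_{t,j}v)=0.
\]

\emph{Step 3: Ext vanishing.} We show by induction on $n$ that $\Ext^m_B(T_n,B)=0$ for $m<n$. This is vacuous for $n=0$. Assume it for $n$. For every $B$-module $M$, flatness and adjunction give
\[
\RHom_B(M\otimes_BT_n,B)\cong\RHom_B(M,\RHom_B(T_n,B)).
\]
The inner complex on the right has no cohomology below degree $n$, so
\begin{equation}\label{eq:edge}
\Ext^m_B(M\otimes_BT_n,B)\cong
\begin{cases}0,&m<n,\\ \Hom_B(M,V),&m=n.\end{cases}
\end{equation}
For $M=T_{n+1}$, all these groups vanish by Step 2. The map $T_{n+1}\to T_{n+1}\otimes_BT_n$ is split by multiplication, and the induction is complete.

If $E$ is injective, then $E\to E\otimes_BT_n$ is injective by flatness, and hence splits. By \eqref{eq:edge}, $\Ext^m_B(E,B)=0$ for $m<n$. As $n$ is arbitrary, the proposition follows.
\end{proof}

Recall that a morphism in $\D(B)$ is a \emph{pure monomorphism} if $\Hom(C,-)$ makes it injective for all compact $C$. An object is \emph{pure injective} if all pure monomorphisms out of it split. The reduction to injective modules below is noted in \cite[Remark 6.12]{BHM26}.

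\begin{proof}[\bf Proof of Corollary~\ref{cor:pure}]
Let $B$ be as in Proposition~\ref{prop:ring}. An injective resolution $U$ of $B$ is not exact, yet $\Inj(B)\subseteq\cE(U)$. By Theorem~\ref{thm:main}, $\Loc(\Inj(B))\neq\D(B)$.

Let $X\in\D(B)$ be pure injective, and embed each $H^nX$ in an injective module $E_n$. These embeddings give a morphism
\[
X\longrightarrow\prod_nE_n[-n]=\bigoplus_nE_n[-n]
\]
that is injective on cohomology. Over a von Neumann regular ring, compact objects are finite sums of shifts of finitely generated projective modules. So the morphism is a pure monomorphism, and it splits. Thus all pure injective objects lie in $\Loc(\Inj(B))$.
\end{proof}

\subsection{Separating the two classes over a coherent ring}

We keep $B$ and $U$ from the preceding proof.

\begin{proof}[\bf Proof of Corollary~\ref{cor:example}]
The ring $R$ is free of rank three over the coherent ring $B$, so it is coherent of dimension $\aleph_\omega$ over $k$. Apply Lemma~\ref{lem:realize} to $U$, and put $G=Z^0J$. The complex $J$ is totally acyclic by Proposition~\ref{prop:transfer}. Since $J\cong J[1]$, there is an exact sequence $0\to G\to J^0\to G\to0$. Splicing copies of it gives a one-periodic complex, which is totally acyclic by \eqref{eq:ext}. So $G$ is strongly Gorenstein injective.

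The module $N=\omega\otimes B$ is finitely presented and absolutely pure by Lemma~\ref{lem:sequences}(b). Apply $\Hom_R(-,J)$ to \eqref{eq:second} with $L=B$. As $J$ is exact, \eqref{eq:ext} gives $R$-linear isomorphisms
\begin{equation}\label{eq:class}
\Ext^m_R(N,G)\cong H^{m-1}(S(J))^3\cong(B^\N)^3\qquad(m\geq1).
\end{equation}
In particular, $G\notin\DI(R)$.

Let $\mathfrak p$ be a prime of $R$. It contains $x$ and $y$, and $B_{\mathfrak p\cap B}=k$. Hence $R_{\mathfrak p}\cong\Lambda\otimes k$, and $N_{\mathfrak p}\cong\omega\otimes k$ is injective over this ring. Since $R$ is coherent, $\Ext^m_R(N,-)$ commutes with localization. By \eqref{eq:class}, $\Ext^m_{R_{\mathfrak p}}(N_{\mathfrak p},G_{\mathfrak p})$ has $k$ as a summand for every $m\geq1$. If $G_{\mathfrak p}$ had a finite coresolution by Gorenstein injective modules, dimension shifting would make these groups vanish for large $m$. So its Gorenstein injective dimension is infinite.

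Finally, let $J'$ be any Ding acyclic complex over $R$. All $B$-modules are absolutely pure, so they lie in $\cE(J')$ by Proposition~\ref{prop:transfer}. Every $R$-module $M$ is an extension of the $B$-modules $M/(x,y)M$ and $(x,y)M$, so it lies in $\cE(J')$ too. By \eqref{eq:ext}, the cycles of $J'$ are injective. Hence $\DI(R)=\Inj(R)$.
\end{proof}

\end{document}
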